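\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{amsthm,thmtools}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\mvir}{m^{\mathrm{vir}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{The growth of multiplicities in global nilpotent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

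\begin{document}
\begin{abstract}
We determine the order of growth of the multiplicity of every component of the global nilpotent cone, for Hitchin and Beauville--Mukai systems of arbitrary rank $r$, genus $g\ge2$ and coprime degree.
Writing $n=r^2(g-1)$, we prove:

(1) the $n$-th root of the multiplicity equals an explicit invariant $\Delta$ of the Jordan type, up to an absolute constant and a factor of at most $1+\log\Delta$;

(2) for components of the Hitchin nilpotent cone whose Jordan blocks all have size $k$, the virtual multiplicity of Hausel and Hitchin gives the exact exponential rate as $k\to\infty$;

(3) in general, the multiplicity is not bounded by any fixed power of the virtual multiplicity.

The upper bounds come from coordinates on a component which extend to the nearby Jacobians with small degree, where they can be counted by Poincar\'e's formula.
\end{abstract}
\maketitle
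\tableofcontents

\section{Introduction}
\subsection{The global nilpotent cone}
Let $C$ be a smooth complex projective curve of genus $g\ge2$ with canonical bundle $K$, and let $r\ge2$ and $\chi$ be coprime integers.
We place $C$ on a symplectic surface $S$ in one of two ways:
\begin{enumerate}
\item[(H)] $S=\operatorname{Tot}_K$ and $C$ is the zero-section;
\item[(BM)] $S$ is a K3 or abelian surface with a generic polarization, and $[C]$ is primitive.
\end{enumerate}
Let $M$ be the moduli space of stable one-dimensional sheaves on $S$ with proper support of class $r[C]$ and Euler characteristic $\chi$.
Taking Fitting supports defines a Lagrangian fibration $h:M\to B$ between smooth varieties, of dimensions $2N$ and $N$, where
\[N=n+1,\qquad n=r^2(g-1).\]
In case (H) this is the Hitchin fibration, and the points of $M$ are stable Higgs bundles $(E,\phi)$ of rank $r$ \cite{BNR}.
In case (BM) it is a Beauville--Mukai system.

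The global nilpotent cone is the scheme $h^{-1}(rC)$.
The multiplicity $m(\Lambda)$ of an irreducible component $\Lambda$ is the length of this scheme at the generic point of $\Lambda$.
In case (H), these numbers are also the coefficients of the characteristic cycle of the Hecke eigensheaf of an irreducible local system \cite[\S6]{GR}.

Only special components have been understood.
Rank two is due to Hitchin \cite{Hitchin} and, on K3 surfaces of genus two, to Hellmann \cite{Hellmann}.
Hausel and Hitchin \cite{HH} found a product formula for the components with a very stable fixed point.
Rayan \cite{Rayan} recently settled rank three, together with the components of constant Jordan type $(r-1,1)$, and showed that the greatest common divisor of the multiplicities is $r$.
He also gave a recursion for the other components in terms of local Euler obstructions, which remain to be evaluated.
Bai and Fang \cite{BF}, whose paper is our starting point, proved that $m(\Lambda)\ge2$ for every component in both cases.

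Our aim is to find the size of $m(\Lambda)$ for every $\Lambda$.

\begin{definition}
A general sheaf in $\Lambda$ has stalk $\bigoplus_{a=1}^\ell\cO_{S,C}/(t^{\lambda_a})$ at the generic point of $C$, where $t$ is a local equation of $C$.
The partition $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell>0)$ of $r$ is the \emph{Jordan type} of $\Lambda$.
We put
\[\delta_i=\min\{a:\lambda_1+\dots+\lambda_a\ge i\},\qquad
\Delta=\Delta(\lambda)=\Bigl(\prod_{i=1}^r\delta_i^{\,2i-1}\Bigr)^{1/r^2}.\]
\end{definition}
Thus $\delta_i$ is the row of the $i$-th box of the Young diagram, and $\Delta$ is a weighted geometric mean of these numbers.
In particular $1\le\Delta\le\ell$.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property.
In cases (H) and (BM), for every $C$, $r$ and $\chi$, each component $\Lambda$ of the global nilpotent cone satisfies
\[\Delta\ \le\ m(\Lambda)^{1/n}\ \le\ c\,\Delta\,\bigl(1+\log\min\{\Delta,\ell/\Delta\}\bigr).\]
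In particular, with an absolute implied constant,
\[\log m(\Lambda)=(g-1)\sum_{i=1}^r(2i-1)\log\delta_i+O\bigl(n\log\log(r+1)\bigr).\]
\end{theorem}

The main term ranges from $0$ to about $n\log r$.
The theorem gives the asymptotic formula $\log m(\Lambda)\sim n\log\Delta$ along every sequence of components whose multiplicities grow faster than exponentially in the dimension.

Here are some examples.
Since $\delta_i\ge i/\lambda_1$, we have $\Delta\ge r/(\lambda_1\sqrt{\mathrm e})$.
So $m(\Lambda)^{1/n}$ has the order of magnitude of $\ell$ whenever $\lambda_1\ell=O(r)$.
This covers rectangles, staircases, and all Higgs fields of bounded nilpotency order.
For a hook $(k,1^{r-k})$ one gets instead $m(\Lambda)^{1/n}=r^{1-k^2/r^2+o(1)}$.

\begin{remark}
We do not obtain a closed formula for an individual multiplicity.
Our constant $c$ is explicit but large, so the upper bound is of interest in large rank, and we do not know whether the logarithm is needed.

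Apart from these two points, an estimate in terms of $\lambda$ cannot be improved.
The lower bound is an equality for the moduli space of stable bundles \cite[Corollary 1.4]{HH}.
For $\lambda=(r)$ we have $\Delta=1$, while the values of $m(\Lambda)^{1/n}$ given by the same corollary accumulate at both $1$ and $\mathrm e$.
\end{remark}

\subsection{Counting on a smooth fiber}
The lower bound in \Cref{main} is the easier half.
It comes from the orders of vanishing of the equations of the nilpotent cone (\Cref{lower}).
The integers $\delta_i$ are the degrees found by Panyushev, Premet and Yakimova \cite{PPY} for the initial terms of invariant polynomials on a Slodowy slice.

An upper bound cannot be read off in this way, because the initial terms of the equations need not form a regular sequence.
We avoid the local equations altogether.
The number $m(\Lambda)$ counts the sheets of a nearby smooth fiber which converge to $\Lambda$.
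It is therefore enough to find coordinates on $\Lambda$ which extend to the smooth fibers and have small degree there.

We add to $(E,\phi)$ some sections $e_1,e_2,\dots$ and $f_1,f_2,\dots$ of twists of $E$ and $E^\vee$, and use the matrix coefficients
\[\langle f_b,\phi^je_a\rangle\]
as coordinates.
On a smooth spectral curve they are bilinear in the sections, whatever the value of $j$, so Poincar\'e's formula bounds their degree by multinomial coefficients.
On $\Lambda$, the first few sections already determine the part of $(E,\phi)$ formed by the long Jordan blocks.
This restricts the multinomial coefficients that occur, and the restriction produces $\Delta$.

\subsection{Virtual multiplicities}
In case (H), Hausel and Hitchin attach to every component a virtual multiplicity $\mvir(\Lambda)$, a ratio of products of $\mathbb G_m$-weights.
It equals $m(\Lambda)$ in the very stable case.
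Minets and \v Zivanovi\'c \cite{MZ} ask how the two differ in general.

For rectangular Jordan types, a more economical count gives the exact exponential rate.
If $\lambda=(k^\ell)$, then $\phi$ induces $k-1$ maps between the rank $\ell$ quotients of its kernel filtration.
Let $d_1,\dots,d_{k-1}$ be the numbers of zeros of their determinants.

\begin{theorem}[=\Cref{rect}]\label{intro:rect}
In case (H), a component of Jordan type $(k^\ell)$ satisfies
\[\mvir(\Lambda)\ \le\ m(\Lambda)\ \le\ \ell^N\prod_{j=1}^{k-1}\binom{k\ell}{j\ell}^{d_j}\ \le\ \bigl(\mathrm e(k+1)^2\bigr)^{n/k}\,\mvir(\Lambda).\]
Hence $(m/\mvir)^{1/n}\to1$ as $k\to\infty$, uniformly in $\ell$, $C$ and the $d_j$.
\end{theorem}
For $\ell=1$ the first three terms coincide, and we recover the formula of \cite{HH}.
For other shapes, the virtual multiplicity can miss even the leading term of $\log m(\Lambda)$.

\begin{theorem}[=\Cref{hook}]
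In case (H) with $\chi\equiv1\pmod r$, there are components $\Lambda_{r,k}$ of Jordan type $(k,1^{r-k})$ such that
\[\frac{\log m(\Lambda_{r,k})}{\log\mvir(\Lambda_{r,k})}\longrightarrow\frac{1+y}{1-y}
\qquad\text{as }r\to\infty,\ \frac kr\to y\in(0,1).\]
\end{theorem}

\subsection{K3 and abelian surfaces}
The upper bound in case (BM) is deduced from case (H) through the degeneration of Donagi, Ein and Lazarsfeld \cite{DEL}, a variant of which is used in \cite{BF} for del Pezzo surfaces.
Multiplicities can only increase in the limit.
The point is to find a stable component of the limit whose Jordan type has not dropped (\Cref{special}).

Throughout, we write $\gamma=g-1$.

\section{Measuring multiplicities}
\subsection{Transversal slices}
The nilpotent cone is a local complete intersection, hence Cohen--Macaulay.
So $m(\Lambda)$ is the length of its intersection with any $N$-dimensional slice transversal to $\Lambda$ at a general point.

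\begin{lemma}\label{orders}
Give the variables $x_1,\dots,x_N$ positive integer weights $w_1,\dots,w_N$.
Suppose $F_1,\dots,F_N\in\CC\{x\}$ have an isolated common zero at the origin, and every monomial of $F_i$ has weight at least $o_i$.
Then
\[\dim\CC\{x\}/(F_1,\dots,F_N)\ge\prod_io_i\Big/\prod_jw_j.\]
\end{lemma}
\begin{proof}
The substitution $x_j=y_j^{w_j}$ multiplies the dimension by $\prod w_j$, and turns $F_i$ into a function of order at least $o_i$.
An intersection multiplicity of hypersurfaces is at least the product of their orders \cite[Corollary 12.4]{Fulton}.
\end{proof}

\begin{proposition}\label{lower}
In cases (H) and (BM), we have $m(\Lambda)\ge\Delta^n$.
\end{proposition}
\begin{proof}
Let $\cF\in\Lambda$ be general.
Near a general point of $C$, choose analytic coordinates $(z,t)$ on $S$ with $C=\{t=0\}$.
There $\cF\cong\bigoplus_a\cO_S/(t^{\lambda_a})$.
Over a small disc in the $z$-line, a curve close to $rC$ has a Weierstrass equation
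\[t^r+s_1(z)t^{r-1}+\dots+s_r(z)=0.\]
For each point $p$ of the disc, $s_i(p)$ is a function on $B$ near $rC$.

The tangent space $H^0(\cO_{rC}(rC))$ of $B$ is filtered by the subspaces
\[H_i=H^0(\cO_{iC}(iC))=H^0(\omega_{iC}).\]
Here $H_0=0$, and $\dim H_i=i^2\gamma+1$ for $i\ge1$, since $h^0(\cO_{iC})=1$ and $\chi(\cO_{iC})=-i^2\gamma$.
The differentials of the functions $s_i(p)$ vanish on $H_{i-1}$ and, as $p$ varies, span the dual of $H_i/H_{i-1}$.
So $B$ has local coordinates of which exactly $\dim H_i/H_{i-1}$ have the form $s_i(p)$.
This number is $(2i-1)\gamma$ for $i\ge2$.

Restricting the sheaves near $\cF$ to $\{z=p\}$ gives a rank $r$ bundle on a neighborhood of $\cF$ in $M$.
On it, $t$ acts by a matrix $\Phi+X$, where $\Phi$ is constant and nilpotent of type $\lambda$, and $X$ vanishes at $\cF$.
The pullback of $s_i(p)$ is the coefficient of $t^{r-i}$ in $\det(t-\Phi-X)$.

The terms of degree $a$ in $X$ are multiples of minors of $t-\Phi$ of size $r-a$.
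By the Smith normal form, these minors are divisible by $t^{\lambda_{a+1}+\dots+\lambda_\ell}$.
Such terms contribute to $s_i(p)$ only if $i\le\lambda_1+\dots+\lambda_a$.
Thus $h^*s_i(p)$ vanishes to order at least $\delta_i$ at $\cF$.
Now apply \Cref{orders} to a transversal slice, with all weights equal to one, and note that $\delta_1=1$.
\end{proof}

\subsection{Nearby fibers}
Both of our upper bounds use the next three lemmas.
For a map $X\to M$ and a curve $\Sigma\in B$, we denote by $X_\Sigma$ the preimage of $h^{-1}(\Sigma)$.

\begin{lemma}\label{test}
Let $X\to M$ be a holomorphic submersion, and let $x\in X$ lie over $\Lambda$.
Consider $\dim X-N$ holomorphic functions near $x$, and suppose that $x$ is an isolated common zero of them on $X_{rC}$.
Then for every $\Sigma$ close to $rC$, their isolated common zeros on $X_\Sigma$ have total length at least $m(\Lambda)$.
\end{lemma}
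\begin{proof}
Let $Z\subset X$ be the zero scheme.
The map $Z\to B$ is quasi-finite at $x$, so $Z$ is a complete intersection of dimension $N$ there.
Hence a neighborhood of $x$ in $Z$ is finite and flat over a neighborhood of $rC$.
Its degree is the colength of a system of parameters in the Cohen--Macaulay ring $\cO_{X_{rC},x}$.
The scheme $X_{rC}$ has a component of multiplicity $m(\Lambda)$ through $x$, so the associativity formula for multiplicities shows that this colength is at least $m(\Lambda)$.
\end{proof}

\begin{lemma}\label{bezout}
Let $Y$ be smooth and projective of dimension $d$, and let $s_1,\dots,s_d$ be sections of nef line bundles $L_1,\dots,L_d$.
Their isolated common zeros have total length at most $L_1\cdots L_d$.
\end{lemma}
\begin{proof}
Start with the cycle $[Y]$.
At step $i$, discard the components on which $s_i$ vanishes identically, and take the divisor of $s_i$ on the others.
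By nefness, the final zero-cycle has degree at most $L_1\cdots L_d$.
At an isolated common zero the $s_i$ form a regular sequence, so nothing is discarded there, and the point appears with its length.
\end{proof}

Let $\Sigma$ be a smooth projective curve of genus $N$, let $J$ be a component of its Picard scheme, and let $\theta$ be the theta class, so that $\theta^N=N!$.
Take a Poincar\'e bundle $\mathcal P$ normalized at one point of $\Sigma$.
Then $\mathcal P_q$ is numerically trivial on $J$ for every $q\in\Sigma$.
We write $\PP(W)$ for the bundle of lines in $W$.

\begin{lemma}\label{picard}
Let $V$ be a rank $v$ bundle on $\Sigma$ with $H^1(V\otimes\cL)=0$ and $H^0(V\otimes\cL)\neq0$ for all $\cL\in J$.
Put $W=\operatorname{pr}_{J*}(V\otimes\mathcal P)$.
The hyperplane class $x$ of $\PP(W)$ is nef, and the pushforward of $x^{\rk W-1+i}$ to $J$ is $(v\theta)^i/i!$ for $i\ge0$, and zero for $i<0$.
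The same holds with $\cL,\mathcal P$ replaced by their inverses.
\end{lemma}
\begin{proof}
Evaluation at sufficiently many points makes $W$ a subbundle of a sum of numerically trivial line bundles, so $x$ is nef.
Grothendieck--Riemann--Roch gives $\operatorname{ch}W=\rk W-v\theta$, as in \cite[VIII.2]{ACGH}.
The total Segre class of $W$ is therefore $\exp(v\theta)$.
Finally, inversion preserves the theta class.
\end{proof}

\section{The general point of a component}
From now until \Cref{sec:BM} we are in case (H).

\subsection{Jordan strata}
Let $(E,\phi)$ be a nilpotent Higgs sheaf on $C$, possibly with torsion.
For $s\ge0$, put
\[E^{(s)}=E/\ker\phi^s,\qquad Q_s=\operatorname{coker}\bigl(\phi:E^{(s)}\otimes K^{-1}\to E^{(s)}\bigr).\]
There are surjections $Q_{s-1}\to Q_s$.
Let $P_s$ be the kernel, and let $\alpha_s$ be its rank and degree.
The rank of $P_s$ is the number of Jordan blocks of size $s$.
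We call $\alpha=(\alpha_1,\alpha_2,\dots)$ the \emph{refined type}.
To give $\alpha$ is the same as to give the ranks and degrees of all the $\ker\phi^s$, or of all the $\im\phi^s$.

We regard $\im\phi^b$ as a subsheaf of $E$, and call a sum of subsheaves of the form $\ker\phi^a\cap\im\phi^b$ \emph{canonical}.
The following theorem of Bozec builds on work of Mozgovoy and Schiffmann.

\begin{theorem}[{\cite[\S2.2 and Theorem 3.1]{Bozec}}]\label{bozec}
Let $\mathfrak N_\alpha$ be the stack of nilpotent Higgs sheaves of rank $r>0$ and refined type $\alpha$.
\begin{enumerate}
\item $\mathfrak N_\alpha$ is smooth and irreducible of dimension $r^2\gamma$. The closures of these strata are the irreducible components of the stack of nilpotent Higgs sheaves.
\item The sheaves $P_s$ make $\mathfrak N_\alpha$ an iterated vector bundle stack over $\prod_s\operatorname{Coh}_{\alpha_s}(C)$.
\item $\mathfrak N_\alpha$ has a semistable point if and only if no canonical subsheaf has slope greater than that of $E$. This condition depends only on $\alpha$.
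\end{enumerate}
\end{theorem}

Thus a general point of a component $\Lambda\subset M$ is a general point of some $\mathfrak N_\alpha$.

\begin{lemma}\label{generators}
For a general $(E,\phi)\in\Lambda$, every fiber of $Q_s$ has dimension at most $\rk Q_s+1$, where $\rk Q_s=\#\{a:\lambda_a>s\}$.
\end{lemma}
\begin{proof}
By \Cref{bozec}(2), the $P_i$ are general.
Those of positive rank are therefore locally free, and the others are structure sheaves of disjoint reduced divisors.
The sheaf $Q_s$ is an iterated extension of the $P_i$ with $i>s$.
\end{proof}

\begin{lemma}\label{quotient}
The morphism $\mathfrak N_\alpha\to\mathfrak N_{(\alpha_{s+1},\alpha_{s+2},\dots)}$ given by $E\mapsto E^{(s)}$ is surjective.
\end{lemma}
\begin{proof}
We may assume $s=1$.
Take $(E',\phi')$ in the target, and let $R$ and $I$ be the kernel and image of $\phi':E'\otimes K^{-1}\to E'$.
As $C$ is a curve, $\Ext^1(E',R)\to\Ext^1(I,R)$ is surjective.
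So there is an extension $E_1$ of $E'$ by $R$ in which the preimage of $I$ is $E'\otimes K^{-1}$.

Let $P$ be a sheaf of class $\alpha_1$, and equip $E=E_1\oplus P$ with the Higgs field
\[E\otimes K^{-1}\twoheadrightarrow E'\otimes K^{-1}\hookrightarrow E.\]
Then $E^{(1)}=E'$ and $P_1=P$.
\end{proof}

\subsection{The underlying vector bundle}
The vector bundle of a stable Higgs bundle can be very unstable.
We need to know that this does not happen along a whole component.
The proof is a Petri-type argument.

\begin{lemma}\label{natural}
Fix a line bundle $A$ on $C$.
For a general $(E,\phi)\in\Lambda$, either $H^0(E\otimes A)=0$ or $H^1(E\otimes A)=0$.
\end{lemma}
\begin{proof}
Let $\cA$ be the sheaf of endomorphisms of $E$ commuting with $\phi$.
Call a subbundle $G\subset E$ \emph{characteristic} if it is preserved by $\cA$.
Such a $G$ is $\phi$-invariant.

Choose a Jordan basis $\phi^b\epsilon_a$ at the generic point of $C$.
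The projections onto the blocks lie in $\cA$, so $G$ is generically spanned by basis vectors.
The $\cA$-span of $\phi^b\epsilon_a$ is $\ker\phi^{\lambda_a-b}\cap\im\phi^b$.
Hence $G$ is the saturation of one of the finitely many canonical subsheaves.
Shrink $\Lambda$ so that it is smooth and meets no other component, so that each of these saturations forms a family of subbundles, and so that each $h^0((E/G)\otimes A)$ is constant.

Represent a class $v\in H^1(\cA)$ by a section of $\cA$ on a punctured disc.
Regluing $(E,\phi)$ by $\exp(\varepsilon v)$ gives an arc of nilpotent Higgs bundles, which lies in $\Lambda$.
Along this arc, $E/G$ is reglued by the same cocycle.
Since $h^0$ is constant, every $e\in H^0((E/G)\otimes A)$ extends along the arc, and so $v\cdot e=0$ in $H^1((E/G)\otimes A)$.
For any $f:(E/G)\otimes A\to K$, the homomorphism
\[\cA\to K,\qquad\psi\mapsto f(\psi e)\]
thus induces zero on $H^1$.
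By Serre duality it is zero.

Now let $G$ be the largest characteristic subbundle such that every homomorphism $E\otimes A\to K$ kills $G\otimes A$.
Then $h^1((E/G)\otimes A)=h^1(E\otimes A)$.
Moreover $H^0((E/G)\otimes A)=0$, since by the previous paragraph the $\cA$-span of a nonzero section would enlarge $G$.
It follows that
\[\chi((E/G)\otimes A)=-h^1(E\otimes A),\qquad\chi(G\otimes A)=h^0(E\otimes A).\]
If both cohomology groups were nonzero, $G$ would destabilize $(E,\phi)$.
\end{proof}

\begin{lemma}\label{twist}
There are line bundles $A,A'$ on $C$ such that, for a general $(E,\phi)\in\Lambda$, each of $E\otimes A$ and $E^\vee\otimes A'$ is globally generated, has $H^1=0$, and has $h^0<4r\gamma$.
\end{lemma}
\begin{proof}
The slope $\mu$ of $E$ is not an integer.
Apply \Cref{natural} to line bundles of degrees $\gamma-\lfloor\mu\rfloor$ and $\gamma-\lceil\mu\rceil$.
The first twist has $H^1=0$ and the second has $H^0=0$.
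By Riemann--Roch, all Harder--Narasimhan slopes of $E$ lie in $[\lfloor\mu\rfloor,\lceil\mu\rceil]$.

Choose $A$ and $A'$ so that the slopes of $E\otimes A$ and $E^\vee\otimes A'$ lie in $[2g,2g+1]$.
These bundles are then globally generated with $H^1=0$, and $h^0<r(g+2)\le4r\gamma$.
\end{proof}

\section{The upper bound for Higgs bundles}
\subsection{Matrix coefficients}
Fix $A,A'$ as in \Cref{twist}.
Let $U\subset M$ be the open set where $H^1(E\otimes A)=H^1(E^\vee\otimes A')=0$.
By coprimality there is a universal Higgs bundle, so the spaces of sections of these two twists form vector bundles $W,W'$ on $U$.
Let $u+1$ and $u'+1$ be their ranks, and put
\[\sigma=u+u'\le8r\gamma-4,\qquad\rho=\ell+1,\qquad\lambda_\rho=0.\]

Let $X$ be the fiber product over $U$ of $\rho$ copies of $\PP(W)$ and $\rho$ copies of $\PP(W')$.
We write its points as
\[(E,\phi;[e_1],\dots,[e_\rho];[f_1],\dots,[f_\rho]).\]
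The preimage $X_\Lambda$ of $\Lambda$ is irreducible of dimension $N+\rho\sigma$.
Consider the matrix coefficients
\[G^j_{ab}=\langle f_b,\phi^je_a\rangle\in H^0(A\otimes A'\otimes K^j).\]
We regard their values at a point of $C$ as numbers, by trivializing the fibers there.
Fix $p_0\in C$ and put $\tau_{ab}=G^0_{ab}(p_0)$.
By global generation, no $\tau_{ab}$ vanishes identically on $X_\Lambda$.

\begin{definition}
For $j\ge0$ and $p\in C$, define the rational function
\[R^{j,p}_{ab}=\frac{G^j_{ab}(p)\,\tau_{11}}{\tau_{a1}\,\tau_{1b}}\]
on $X$. Its \emph{level} is $\max\{a,b\}$.
Let $T_a$ be the transcendence degree of the subfield of $\CC(X_\Lambda)$ generated by the functions of level at most $a$, with $T_0=0$.
\end{definition}

\begin{proposition}\label{trdeg}
We have $T_\rho=N+\rho\sigma$, and
\[T_a\ge r_a^2\gamma,\qquad\text{where }r_a=\lambda_1+\dots+\lambda_a-a\lambda_a.\]
\end{proposition}
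The proof recovers an operator from a Hankel matrix of its coefficients, as in the realization theory of linear systems \cite{HK}.
\begin{proof}
Fix $1\le a\le\rho$ and put $s=\lambda_a$.
At a general point of $X_\Lambda$, the vector bundle $E^{(s)}$ has rank $r_a$ and at most $a-1$ Jordan blocks.
Consider the maps
\begin{equation}\label{hankel}
\bigoplus_{\substack{a'\le a\\0\le i<r}}A^{-1}\otimes K^{-i}
\xrightarrow{\ \phi^ie_{a'}\ }E^{(s)}
\xrightarrow{\ f_b\phi^{s+j}\ }
\bigoplus_{\substack{b\le a\\0\le j<r}}A'\otimes K^{s+j}.
\end{equation}

We claim that the first map is surjective.
The sheaf $Q_s\otimes A$ is generated by $H^0(E\otimes A)$.
By \Cref{generators}, its fibers have dimension at most $a-1$ outside a finite set, and at most $a$ everywhere.
So the $a$-tuples of sections which fail to generate a given fiber have codimension at least two outside this set, and at least one on it.
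Hence general $e_1,\dots,e_a$ generate $Q_s\otimes A$ everywhere.
As $\phi$ is nilpotent, the claim follows.

The second map is injective.
Indeed, $\phi^s$ embeds $E^{(s)}$ in $E\otimes K^s$.
So at a general point of $C$, every linear form on the fiber of $E^{(s)}$ is the value of $f\phi^s$ for some $f\in H^0(E^\vee\otimes A')$.
Any $a$ general linear forms generate the dual of this fiber as a $\CC[\phi]$-module.

Consequently $E^{(s)}$ is the image of the composite \eqref{hankel}, whose entries are the $G^{s+i+j}_{a'b}$.
Its Higgs field is induced by the shift $i\mapsto i+1$.
We may scale the sections so that all $\tau_{a'1}$ and $\tau_{1b}$ equal one, and then $R^{j,p}_{a'b}=G^j_{a'b}(p)$.
Thus, on a dense open subset of $X_\Lambda$, the values of the functions of level at most $a$ determine the Higgs bundle $E^{(s)}$ up to isomorphism.

Suppose $r_a>0$.
By \Cref{quotient} and \Cref{bozec}(1), the map given by $E^{(s)}$ dominates a smooth irreducible stack of dimension $r_a^2\gamma$.
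After shrinking $X_\Lambda$, this map is smooth.
The locus where $E^{(s)}$ has a given isomorphism class then has codimension at least $r_a^2\gamma$.
This proves the inequality.

For $a=\rho$ we have $s=0$, and \eqref{hankel} recovers $(E,\phi)$ together with all the sections.
So the functions separate the points of a dense open subset of $X_\Lambda$, and $T_\rho=\dim X_\Lambda$.
\end{proof}

\subsection{The count on a Jacobian}
\begin{proposition}\label{count}
Let $p_1\ge\dots\ge p_\rho>0$ be real numbers with sum $1/2$. Then
\[m(\Lambda)\le4^{N+\rho\sigma}\prod_{a=1}^\rho p_a^{\,\sigma-(T_a-T_{a-1})}.\]
\end{proposition}
\begin{proof}
By \Cref{trdeg}, we can choose a transcendence basis of $\CC(X_\Lambda)$ consisting of $T_a-T_{a-1}$ functions of level $a$, for each $a$.
At a general point $x\in X_\Lambda$, these are local coordinates on $X_\Lambda$, and no other component of $X_{rC}$ passes through $x$.
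Setting each function equal to its value at $x$ gives $N+\rho\sigma=\dim X-N$ equations
\begin{equation}\label{equations}
G^j_{ab}(p)\,\tau_{11}=R^{j,p}_{ab}(x)\,\tau_{a1}\,\tau_{1b}.
\end{equation}
By \Cref{test}, it suffices to bound their isolated solutions on $X_\Sigma$, for a smooth spectral curve $\pi:\Sigma\to C$ close to $rC$.

The curve $\Sigma$ has genus $N$.
The fiber $J=h^{-1}(\Sigma)$ parameterizes line bundles $\cL$ on it, with
\[E=\pi_*\cL,\qquad E^\vee=\pi_*(\cL^{-1}\otimes\omega_{\Sigma/C}).\]
Choose a reduced divisor $D\subset C$ of large degree, avoiding the branch points and the finitely many points used in \eqref{equations}.
Allowing each $e_a$ and $f_a$ to have poles along $D$, we obtain a fiber product $Y\to J$ of $2\rho$ projective bundles as in \Cref{picard}, with $v=1$.
Let $x_a$ and $x'_a$ be their hyperplane classes.

The regularity of $e_a$ along $\pi^{-1}(D)$ amounts to $r\deg D$ equations of numerical class $x_a$, and similarly for $f_a$.
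Over $J\cap U$, these equations cut out $X_\Sigma$ as a scheme.
Since $G^j_{ab}(p)$ is bilinear in $e_a$ and $f_b$, the equation \eqref{equations} extends to $Y$ with class $x_a+x'_b+x_1+x'_1$.
All these classes are nef, so \Cref{bezout} gives
\[m(\Lambda)\le\int_Y\prod_{a=1}^\rho(x_ax'_a)^{r\deg D}\cdot\prod(x_a+x'_b+x_1+x'_1),\]
where the second product runs over the equations \eqref{equations}.

Write a monomial of the second product as $\prod_ax_a^{u+i_a}(x'_a)^{u'+i'_a}$, so that $\sum_a(i_a+i'_a)=N$.
By \Cref{picard}, its contribution is zero if some $i_a$ or $i'_a$ is negative.
Otherwise it is
\[\frac{N!}{\prod_ai_a!\,i'_a!}.\]
In both cases the contribution is at most $\prod_ap_a^{-i_a-i'_a}$, by the multinomial expansion of $(\sum_ap_a+\sum_ap_a)^N=1$.
Summing over the monomials, we find
\[m(\Lambda)\le\prod_{a=1}^\rho p_a^\sigma\cdot\prod\Bigl(\frac1{p_a}+\frac1{p_b}+\frac2{p_1}\Bigr).\]
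The factor coming from an equation of level $a$ is at most $4/p_a$.
\end{proof}

\begin{proof}[Proof of \Cref{main} in case (H)]
The lower bound is \Cref{lower}.
For the upper bound, let $0\le\kappa\le2$, and take
\[p_a=\frac{a^{-\kappa}}{2Z},\qquad Z=\sum_{a=1}^\rho a^{-\kappa}\]
in \Cref{count}.
Since $T_\rho=N+\rho\sigma$, summation by parts gives
\[m(\Lambda)\le4^{N+\rho\sigma}(2Z)^N\mathrm e^{\kappa\Theta},\qquad
\Theta=\sum_{a=1}^\ell(N+a\sigma-T_a)\log\Bigl(1+\frac1a\Bigr).\]

Put $\nu_a=\lambda_1+\dots+\lambda_a$.
As $\delta_i>a$ exactly when $i>\nu_a$, we have
\[n\log\Delta=\gamma\sum_{a=1}^\ell(r^2-\nu_a^2)\log\Bigl(1+\frac1a\Bigr).\]
By \Cref{trdeg}, $T_a\ge(\nu_a-a\lambda_a)^2\gamma\ge(\nu_a^2-2ra\lambda_a)\gamma$.
Using $\log(1+1/a)\le1/a$, we get
\[\Theta\le n\log\Delta+2r\gamma\sum_a\lambda_a+\ell(1+\sigma)\le n\log\Delta+10n.\]
Since $r\ge2$ and $\rho\le r+1$, we also have $N+\rho\sigma\le13n$ and $2Z\le2^n$.
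Therefore
\[m(\Lambda)^{1/n}\le4^{14}\mathrm e^{20}\,Z\Delta^\kappa.\]

It remains to choose $\kappa$.
Let $L=1+\log\min\{\Delta,\ell/\Delta\}\ge1$.
If the minimum is $\Delta$, take $\kappa=1+1/L$.
Then $Z\le1+L\le2L$ and $\Delta^\kappa\le\mathrm e\Delta$.
If the minimum is $\ell/\Delta$, take $\kappa=1-1/L$.
Then $Z\le L\rho^{1/L}\le2L\ell^{1/L}$ and $\ell^{1/L}\Delta^\kappa\le\mathrm e\Delta$.
Either way $Z\Delta^\kappa\le2\mathrm eL\Delta$, and the theorem holds with $c=2^{29}\mathrm e^{21}$.
\end{proof}

\section{Comparison with virtual multiplicities}
\subsection{Weights}
Let $\mathbb G_m$ act on $M$ by scaling the Higgs field.
We recall some facts from \cite[\S\S2--3]{HH}.
Each component $\Lambda$ is the closure of the set of points whose limit at infinity lies in a certain component of $M^{\mathbb G_m}$.
A fixed point is a stable chain
\[E=E_0\oplus\dots\oplus E_{k-1},\qquad\phi_j:E_{j-1}\to E_j\otimes K.\]
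A Higgs bundle flows to this chain exactly when it has a decreasing filtration $F^\bullet$, with $\phi(F^i)\subset F^{i+1}\otimes K$, whose associated graded is the chain.

The tangent space at the fixed point has $N$ positive weights.
Let $N_w$ be the multiplicity of the weight $w$.
Put $\mathfrak g_w=\bigoplus_i\underline{\Hom}(E_{i+w},E_i)$.
For $w\ge2$, the weight $w$ part $\mathfrak g_w\to\mathfrak g_{w-1}\otimes K$ of the deformation complex has hypercohomology only in the middle degree (see \cite[\S3.2]{BF}).
Hence
\begin{equation}\label{weights}
N_w=\gamma(\rk\mathfrak g_{w-1}+\rk\mathfrak g_w)+\deg\mathfrak g_{w-1}-\deg\mathfrak g_w\qquad(w\ge2).
\end{equation}
The virtual multiplicity, which is the value at one of the function in \cite[Definition 5.3]{HH}, is
\[\mvir(\Lambda)=\prod_{i=2}^ri^{(2i-1)\gamma}\Big/\prod_{w\ge2}w^{N_w}.\]
We need the following elementary inequality, a weak form of one conjectured in \cite{MZ}.

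\begin{lemma}\label{virlower}
We have $m(\Lambda)\ge\mvir(\Lambda)$.
\end{lemma}
\begin{proof}
Take homogeneous local coordinates $(\xi,x)$ at the fixed point, where the $x_j$ have positive weight and the $\xi_j$ have nonpositive weight.
Locally $\Lambda=\{x=0\}$.
In a function of weight $i$, every monomial has weight at least $i$ in the variables $x$ alone.
Apply \Cref{orders} to the components of $h$ on a general slice $\xi=\text{const}$.
\end{proof}

\subsection{Rectangular types}
Let $\Lambda$ have Jordan type $(k^\ell)$, so that $r=k\ell$.
For a general $(E,\phi)\in\Lambda$, put
\[E_i=\ker\phi^{k-i}/\ker\phi^{k-i-1}\qquad(0\le i<k).\]
These are vector bundles of rank $\ell$, and the induced maps $\phi_j:E_{j-1}\to E_j\otimes K$ are injective.
Let $D_j$ be the divisor of $\det\phi_j$, and let $d_j$ be its degree.

\begin{lemma}\label{rectvir}
The divisor $\sum_jD_j$ is reduced, of degree at most $2\gamma\ell(k-1)$, and
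\[\mvir(\Lambda)=\frac{\prod_{i=1}^{k\ell}i^{(2i-1)\gamma}}{\prod_{w=1}^kw^{(2w-1)\ell^2\gamma}}\ \prod_{j=1}^{k-1}\binom kj^{\ell d_j}.\]
\end{lemma}
\begin{proof}
Every chain of injective maps between bundles of the same ranks and degrees as the $E_i$ belongs to the stratum $\mathfrak N_\alpha$ of $\Lambda$.
Such a chain can be built from any one prescribed term by elementary modifications at distinct points.
As $\mathfrak N_\alpha$ is irreducible, its general point has $\sum D_j$ reduced and every $E_i$ semistable.

Let $\mu_i$ and $\mu$ be the slopes of $E_i$ and $E$.
The stability of $(E,\phi)$ gives $\sum_{j\ge i}(\mu_j-\mu)\le0$ for all $i$, with equality for $i=0$.
In particular $\mu_{k-1}\le\mu\le\mu_0$.
Since $d_j=2\gamma\ell+\deg E_j-\deg E_{j-1}$, the bound on the degree follows.

A subchain $E'\subset\bigoplus E_i$ has ranks $\ell_0\le\dots\le\ell_{k-1}$.
Setting $\ell_{-1}=0$, we get
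\[\deg E'-\mu\rk E'\le\sum_i\ell_i(\mu_i-\mu)=\sum_i(\ell_i-\ell_{i-1})\sum_{j\ge i}(\mu_j-\mu)\le0.\]
The maximal destabilizing subobject of a chain is a subchain.
So $\bigoplus E_i$ is semistable, hence stable, and it is the limit of $(E,\phi)$.

Let $c_j(w)$ be the number of pairs $0\le i<j\le i'<k$ with $i'-i=w$.
For $0\le w\le k$ we have
\[\rk\mathfrak g_w=\ell^2(k-w),\qquad\deg\mathfrak g_w=2\gamma\ell^2w(k-w)-\ell\sum_jd_jc_j(w).\]
By \eqref{weights}, $N_w=(2w-1)\ell^2\gamma+\ell\sum_jd_j(c_j(w)-c_j(w-1))$ for $2\le w\le k$.
Finally,
\[\prod_{w=1}^kw^{c_j(w)-c_j(w-1)}=\prod_{0\le i<j\le i'<k}\frac{i'-i}{i'-i+1}=\binom kj^{-1}.\qedhere\]
\end{proof}

Let $\cF$ be the sheaf on $S$ corresponding to our general $(E,\phi)$.

\begin{lemma}\label{extension}
There are a holomorphic vector bundle $\cE$ of rank $\ell$ on $S$ and an inclusion $\cF'=\cE|_{kC}\hookrightarrow\cF$ with the following property.
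The quotient $\cF/\cF'$ is supported on $\sum D_j$, and near $p\in D_j$ it is $\cO_S/(z,t^{k-j})$, for suitable coordinates $(z,t)$ with $C=\{t=0\}$.
\end{lemma}
\begin{proof}
Near any point of $C$, lift a basis of $E_0$ to $\cF$.
The lifts generate a free $\cO_{kC}$-submodule.
The quotient by it has a filtration with graded pieces $E_i/\phi^i(E_0)$, so it vanishes away from $\sum D_j$.
Making one such choice at each point of $\sum D_j$, we obtain a locally free $\cO_{kC}$-submodule $\cF'\subset\cF$.

At $p\in D_j$, the graded pieces of $\cF/\cF'$ have length one for $i\ge j$ and vanish otherwise.
The fiber coordinate $t$ maps each of the nonzero pieces onto the next.
So $\cF/\cF'\cong\CC[t]/(t^{k-j})$ as a $\CC[t]$-module.
A coordinate $z_0$ on $C$ centered at $p$ acts on it by a polynomial $\psi(t)$ with $\psi(0)=0$.
We take $z=z_0-\psi(t)$.

To extend $\cF'$, cover $C$ by a disc and the complement of its center.
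Both are open Riemann surfaces, so $\cF'$ is holomorphically trivial over each.
Its transition matrix can be written as $g_0\exp(tY)$ modulo $t^k$, where $g_0$ is independent of $t$ and $Y$ is polynomial in $t$.
The same matrix defines $\cE$ on all of $S$.
\end{proof}

We now count maps from $\cE$ to line bundles on a nearby curve.
When all $d_j$ vanish, the number $\ell^N$ that appears is the classical count of maximal line subbundles in a rank $\ell$ bundle on a curve of genus $N$; see \cite{Oxbury}.

\begin{proposition}\label{rectupper}
We have $m(\Lambda)\le\ell^N\prod_j\binom{r}{j\ell}^{d_j}$.
\end{proposition}
\begin{proof}
For $p\in D_j$, let $\Gamma_p$ be the curve germ $\{z=0\}$ from \Cref{extension}, and trivialize $\cE$ near $p$.
The kernel of
\[(\CC[t]/(t^k))^\ell=\cF'|_{\Gamma_p}\to\cF|_{\Gamma_p}\]
is isomorphic to the kernel of $z$ on $\cF/\cF'$, so it is cyclic of length $k-j$.
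It is therefore generated by $t^jv_p$, for some $v_p\in\CC[t]^\ell$ of degree less than $k-j$ with $v_p(0)\ne0$.
Let $V_p\subset\CC[t]^\ell$ be the span of $t^jv_p$ and the vectors of degree less than $j$.
Then $\PP(V_p)\cong\PP^{j\ell}$.

Let $\pi:S\to C$ be the projection, and let $D\subset C$ be a reduced divisor of large degree disjoint from the $D_j$.
For $\mathcal G$ near $\cF$ in $M$, the spaces $\Hom(\cE,\mathcal G(\pi^*D))$ form a vector bundle $W$.
Since $\chi(\cE^\vee\otimes\cF')=\ell^2\chi(\cO_{kC})=-n$, its rank is
\[\ell r\deg D-n+\sum_jd_j\ell(k-j).\]
On $X=\PP(W)\times\prod_p\PP(V_p)$, with points $(\mathcal G,[e],([w_p])_p)$, impose the conditions:
\begin{enumerate}
\item $e$ has no pole along $\pi^{-1}(D)$;
\item $e(w_p)=0$ in $\mathcal G|_{\Gamma_p}$ for every $p$.
\end{enumerate}
These are $\ell r\deg D+r\sum d_j=\dim X-N$ equations.
The inclusion $\cF'\subset\cF$ and the vectors $w_p=t^jv_p$ give a solution $x$.

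We claim that $x$ is isolated in $X_{rC}$.
Consider a nearby solution there.
As $\cF$ is general, $\mathcal G$ lies in $\Lambda$, so it is an $\cO_{kC}$-module.
Thus $e$ induces a map $\cF'\to\mathcal G$.
By continuity of the determinant of its pushforward to $C$, this map is injective, its cokernel $\mathcal T$ is supported near $\sum D_j$, and $\mathcal T$ has length $k-j$ near $p\in D_j$.

The kernel of $\cF'|_{\Gamma_p}\to\mathcal G|_{\Gamma_p}$ is isomorphic to the kernel of $z$ on $\mathcal T$ near $p$, so it has length at most $k-j$.
It contains $w_p=t^jv_p+w'$, where $\deg w'<j$.
If $w'$ were nonzero, $w_p$ would generate a submodule of length greater than $k-j$.
So $w_p=t^jv_p$, and this vector generates the kernel.
Comparing lengths, we get $\mathcal G=\cF'+\cO_S\cdot z^{-1}t^jv_p$ near $p$.
The same description holds for $\cF$.
Hence $\mathcal G=\cF$ as sheaves containing $\cF'$, which proves the claim.

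Take a general $\Sigma$ close to $rC$.
It is smooth, and meets each $\Gamma_p$ and each fiber over $D$ in $r$ distinct points.
Enlarging $D$ does not change the scheme of solutions, so we may assume that \Cref{picard} applies to $V=\cE^\vee(\pi^*D)|_\Sigma$.
The equations then extend over the whole of $J=h^{-1}(\Sigma)$.
If $H$ and $H_p$ are the hyperplane classes of $\PP(W)$ and $\PP(V_p)$, those in (1) have class $H$ and those in (2) have class $H+H_p$.
By \Cref{test,bezout,picard},
\[m(\Lambda)\le\int H^{\ell r\deg D}\prod_p(H+H_p)^r
=\prod_j\binom r{j\ell}^{d_j}\int_J\frac{(\ell\theta)^N}{N!}.\qedhere\]
\end{proof}

\begin{theorem}\label{rect}
For a component of Jordan type $(k^\ell)$,
\[\mvir(\Lambda)\le m(\Lambda)\le\ell^N\prod_{j=1}^{k-1}\binom{k\ell}{j\ell}^{d_j}\le\bigl(\mathrm e(k+1)^2\bigr)^{n/k}\mvir(\Lambda).\]
\end{theorem}
\begin{proof}
By \Cref{virlower} and \Cref{rectupper}, only the last inequality remains.
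For $1\le w\le k$, the numbers $2i-1$ with $(w-1)\ell<i\le w\ell$ add up to $(2w-1)\ell^2$.
Over the same range,
\[\sum_i(2i-1)\log\frac{w\ell}i\le2\sum_i(w\ell-i)=\ell(\ell-1).\]
So the fraction in \Cref{rectvir} is at least $\ell^n\mathrm e^{-k\ell(\ell-1)\gamma}\ge\ell^N\mathrm e^{-n/k}$.

Put $y=j/k$.
The term $\binom kjy^j(1-y)^{k-j}$ is the largest in the expansion of $(y+(1-y))^k$, so it is at least $1/(k+1)$.
On the other hand, $\binom{k\ell}{j\ell}y^{j\ell}(1-y)^{(k-j)\ell}\le1$.
Hence
\[\binom{k\ell}{j\ell}\le(k+1)^\ell\binom kj^\ell.\]
We conclude since $\ell\sum d_j\le2n/k$, by \Cref{rectvir}.
\end{proof}

\subsection{Hook types}
Suppose $\chi\equiv1\pmod r$.
After twisting by a line bundle, our Higgs bundles have degree one.
For $2\le k<r$, let $E_0$ be a stable bundle of rank $r-k+1$ and degree one, and let $E_1=\dots=E_{k-1}=\cO_C$.
Choose nonzero maps $\phi_j:E_{j-1}\to E_j\otimes K$; for $j=1$ this is possible by Riemann--Roch.

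A subchain of positive degree must contain $E_0$, and then it has full rank.
So the chain is stable.
Let $\Lambda_{r,k}$ be the corresponding component.

\begin{theorem}\label{hook}
The component $\Lambda_{r,k}$ has Jordan type $(k,1^{r-k})$.
If $r\to\infty$ and $k/r\to y\in(0,1)$, then
\[\log m(\Lambda_{r,k})\sim(1-y^2)\,n\log r,\qquad\log\mvir(\Lambda_{r,k})\sim(1-y)^2\,n\log r.\]
\end{theorem}
\begin{proof}
A Higgs bundle flowing to the chain has $\phi^{k-1}\ne0$, and the image of $\phi$ lies in a subbundle of rank $k-1$.
This determines the Jordan type.
We then have $\delta_i=\max\{1,i-k+1\}$.
Since $\sum_{i\le r}\log(r/i)\le r$, we find
\[\log\Delta=(1-k^2/r^2)\log r+O(1),\]
and \Cref{main} gives the first formula.

For $1\le w<k$, the bundle $\mathfrak g_w$ has rank $r-w$ and degree one.
By \eqref{weights}, $N_w=(2r-2w+1)\gamma$ for $2\le w<k$, and $N_k=(r-k+1)\gamma+1$.
So
\[\sum_wN_w\log w=(2rk-k^2)\gamma\log r+O(n).\]
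The numerator of $\mvir$ has logarithm $n\log r+O(n)$, and the second formula follows.
\end{proof}

\section{K3 and abelian surfaces}\label{sec:BM}
\subsection{Deformation to the normal cone}
Suppose we are in case (BM), and let $I$ be the ideal of $C$ in $S$.
Consider the family
\[\mathcal S=\operatorname{Spec}_S\bigoplus_{j\in\mathbb Z}I^j\varepsilon^{-j}\longrightarrow\mathbb A^1=\operatorname{Spec}\CC[\varepsilon],\]
where $I^j=\cO_S$ for $j\le0$.
Its fiber is $S$ for $\varepsilon\ne0$, and $\operatorname{Tot}_K$ for $\varepsilon=0$.
The relative moduli space of properly supported stable sheaves degenerates $M$ to the moduli space of Higgs bundles \cite{DEL}.
In it, the sheaves with Fitting support $r(C\times\mathbb A^1)$ form a closed subscheme $\mathcal N\to\mathbb A^1$.
The scheme-theoretic fibers of $\mathcal N$ are the global nilpotent cones.

\subsection{Specializing a component}
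\begin{proposition}\label{special}
For every component $\Lambda$ of the nilpotent cone on $S$, there is a component $\Lambda_0$ of the Hitchin nilpotent cone with the same Jordan type and with $m(\Lambda)\le m(\Lambda_0)$.
\end{proposition}
\begin{proof}
Let $\mathfrak Z$ be the closure of the locus $\Lambda\times\mathbb G_m$ in the stack of coherent sheaves on the fibers of $r(C\times\mathbb A^1)\to\mathbb A^1$.
Stable sheaves have automorphism group $\mathbb G_m$, so $\mathfrak Z$ is irreducible of dimension $n+1$.
Its special fiber $\mathfrak Z_0$ thus has pure dimension $n$.
By \Cref{bozec}(1), it is a union of closures of Jordan strata.

Let $\cF\in\Lambda$ be general.
The Rees module $\bigoplus_jI^j\cF\,\varepsilon^{-j}$ shows that
\[\operatorname{gr}\cF=\bigoplus_{j\ge0}I^j\cF/I^{j+1}\cF\]
belongs to $\mathfrak Z_0$.
Choose $\alpha$ with $\operatorname{gr}\cF\in\overline{\mathfrak N_\alpha}\subset\mathfrak Z_0$.
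For each $j$, the Hilbert polynomial of the restriction of a sheaf to $jC$ is upper semicontinuous.
It takes the same value at $\operatorname{gr}\cF$ as at the generic point of $\mathfrak Z$.
Hence it takes this value on $\mathfrak N_\alpha$ as well.
In particular, $\alpha$ has the Jordan type of $\Lambda$.

We now check the criterion of \Cref{bozec}(3).
Write $\cF_{a,b}=\cF[I^a]\cap I^b\cF$, where $\cF[I^a]$ is the subsheaf killed by $I^a$.
There is an exact sequence
\[0\to\cF_{a,b}\to I^b\cF\to(I^{a+b}\cF)(aC)\to0.\]
An irredundant sum of such subsheaves has the form $\sum_i\cF_{a_i,b_i}$, with both $a_i$ and $b_i$ increasing.
Its $i$-th term meets the sum of the earlier ones in $\cF_{a_{i-1},b_i}$.
These facts express the generic length and the Euler characteristic of the sum in terms of $C^2=2\gamma$ and the Hilbert polynomials of the $\cF|_{jC}$.
The same expressions hold for the canonical subsheaves of a point of $\mathfrak N_\alpha$.
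So the stability of $\cF$ implies the criterion.

By coprimality, the general point of $\mathfrak N_\alpha$ is therefore stable.
It defines a component $\Lambda_0$ of $\mathcal N_0$ which lies in the closure of $\Lambda\times\mathbb G_m$.
Let $R$ be the local ring of $\mathcal N$ at the generic point of $\Lambda_0$.
It has dimension one, and $\Lambda\times\mathbb G_m$ gives one of its minimal primes.
By \cite[Lemma A.2.7]{Fulton},
\[m(\Lambda_0)=\operatorname{length}R/(\varepsilon)\ge\sum_{\mathfrak p\text{ minimal}}\operatorname{length}R_{\mathfrak p}\cdot\operatorname{length}R/(\mathfrak p,\varepsilon)\ge m(\Lambda).\qedhere\]
\end{proof}

\begin{proof}[Proof of \Cref{main} in case (BM)]
The lower bound is \Cref{lower}.
The upper bound follows from \Cref{special} and case (H).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.
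\bibitem{BF} D.~Z.~Bai and D.~Fang, \emph{Non-reduced components of global nilpotent cones}, arXiv:2604.01331.
\bibitem{BNR} A.~Beauville, M.~S.~Narasimhan and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.
\bibitem{Bozec} T.~Bozec, \emph{Irreducible components of the global nilpotent cone}, with an appendix by A.~Mellit, Int. Math. Res. Not. (2022); arXiv:1712.07362.
\bibitem{DEL} R.~Donagi, L.~Ein and R.~Lazarsfeld, \emph{Nilpotent cones and sheaves on K3 surfaces}, Contemp. Math. \textbf{207} (1997), 51--61.
\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem{GR} D.~Gaitsgory and S.~Raskin, \emph{Proof of the geometric Langlands conjecture I: construction of the functor}, arXiv:2405.03599.
\bibitem{HH} T.~Hausel and N.~Hitchin, \emph{Very stable Higgs bundles, equivariant multiplicity and mirror symmetry}, Invent. Math. \textbf{228} (2022), 893--989.
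\bibitem{Hellmann} I.~Hellmann, \emph{The nilpotent cone in the Mukai system of rank two and genus two}, Math. Ann. \textbf{380} (2021).
\bibitem{Hitchin} N.~Hitchin, \emph{Critical loci for Higgs bundles}, Comm. Math. Phys. \textbf{366} (2019), 841--864.
\bibitem{HK} B.~L.~Ho and R.~E.~Kalman, \emph{Effective construction of linear state-variable models from input/output functions}, Regelungstechnik \textbf{14} (1966), 545--548.
\bibitem{MZ} A.~Minets and F.~\v Zivanovi\'c, \emph{Equivariant multiplicities and mirror symmetry for Hilbert schemes}, arXiv:2602.14897.
\bibitem{Oxbury} W.~M.~Oxbury, \emph{Varieties of maximal line subbundles}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 9--18.
\bibitem{PPY} D.~Panyushev, A.~Premet and O.~Yakimova, \emph{On symmetric invariants of centralisers in reductive Lie algebras}, J. Algebra \textbf{313} (2007), 343--391.
\bibitem{Rayan} S.~Rayan, \emph{A proof of the Gaitsgory--Raskin characteristic cycle identity in geometric Langlands for central quotients of $\mathrm{SL}_n$}, arXiv:2612.51055.
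\end{thebibliography}

\end{document}
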